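# Radiation from a particle in circular orbit around a charged, rotating black hole: Black-hole absorption and floating orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test body of mass $\mu$ and charge $q$ follows a circular equatorial orbit of a Kerr–Newman black hole of mass $M$, spin $aM$ and charge $Q$. We calculate $\dot E^H$, the power that the hole absorbs from the coupled gravitational and electromagnetic fields, in two limits. For wide orbits we obtain the leading term for every subextremal $(M,a,Q)$. It reduces to the $v^8$ law of Poisson and Sasaki when $a=Q=q=0$, and it contains a dipole contribution even if the body is neutral. When both charges are nearly extremal we obtain $\dot E^H$, and the power $\dot E^\infty$ radiated to infinity, in closed form at every orbital radius. In contrast with the vacuum case, absorption need not be small. In both limits there are dynamically stable orbits on which $\dot E^H=-\dot E^\infty$, so that the body floats. In the second limit the body can itself be a subextremal black hole.

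## I. INTRODUCTION AND SUMMARY

### A. Absorption in a binary system

A body orbiting a black hole loses energy at a rate $\dot E=\dot E^\infty+\dot E^H$. For a test mass circling a Schwarzschild hole, Poisson and Sasaki [1] found

$$
\dot E^H=\dot E_{\rm QF}\,[v^8+O(v^{10})],\qquad \dot E_{\rm QF}=\tfrac{32}{5}(\mu/M)^2v^{10},
\tag{1.1}
$$

where $v=(M\Omega)^{1/3}$, $\Omega$ is the orbital angular velocity, and $G=c=1$. They concluded that absorption is a small effect.

A rotating hole can give energy to the orbit, so that $\dot E^H<0$. Press and Teukolsky [2] considered whether this could cancel $\dot E^\infty$ and produce a *floating* orbit. In this paper we extend Eq. (1.1) to the general Kerr–Newman hole, and show that the cancellation does occur in Einstein–Maxwell theory.

### B. Earlier work: a survey

For an uncharged hole much is known. Gal'tsov [3] gave the low-frequency horizon fluxes in Kerr, and Tagoshi, Mano and Takasugi [4] developed the post-Newtonian series. Fujita [5] carried it to 22.5PN order for Schwarzschild and 11PN order for Kerr. Comparable masses are treated in Refs. [6].

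Numerical searches in Kerr found no floating orbits for gravitational [7] or electromagnetic [8] radiation. Floating has been obtained by adding an ingredient to the binary, such as a massive scalar field [9] or an external magnetic field [10].

For a charged hole the gravitational and electromagnetic perturbations are coupled. Zhu and Osburn [11] computed the fluxes numerically for $a=q=0$. Hintz [12] recently separated the Kerr–Newman perturbation equations. Chakraborty, Katagiri, Pani and Shi [13] obtained the stationary tidal response of a Kerr–Newman hole and found it purely dissipative. Harrison's transformation was applied to static tides in Refs. [14].

Our stationary torque, Eq. (3.3), expresses this dissipative response in another form, and we claim no priority for it. We derive it to keep the paper self-contained. To our knowledge the binary fluxes and floating orbits described next are new.

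### C. Black-hole absorption

We work to second order in $\mu/M$ at fixed $q/\mu$, and take $a,Q\ge0$. The orbital radius is $r_0$. Define

$$
M_0^2=M^2-Q^2,\quad b^2=M_0^2-a^2>0,\quad r_+=M+b,\quad
\Omega_H=\frac{a}{r_+^2+a^2},\quad \kappa=\frac{b}{r_+^2+a^2}.
\tag{1.2}
$$

Our first result holds for $r_0\gg M$, with fixed $(M,a,Q)$ and bounded $q/\mu$:

$$
\dot E^H=(r_+^2+a^2)\,\Omega(\Omega-\Omega_H)\left[\frac{2M_0^4}{3M^2}\frac{(q+Q\mu/r_0)^2}{r_0^4}
+\frac25(M_0^2+3a^2)(4M^2+Q^2)\frac{\mu^2}{r_0^6}\right].
\tag{1.3}
$$

The fractional error is $O(\sqrt{M/r_0})$. For a neutral body, with $e=Q/M$ and $\chi=a/M$, this becomes

$$
\frac{\dot E^H}{\dot E_{\rm QF}}=
\begin{cases}
v^8\,(r_+/2M)^2(1-e^2)\left(1+\frac23e^2-\frac5{12}e^4\right), & a=0,\\[4pt]
-\chi v^5\left[\frac1{16}(1-e^2+3\chi^2)(4+e^2)+\frac5{48}e^2(1-e^2)^2\right], & a\ne0 .
\end{cases}
\tag{1.4}
$$

Setting $e=0$ recovers Eq. (1.1) and the leading term of Ref. [4].

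Our second result involves no expansion in $M/r_0$. Let $\varepsilon=M_0/M\ll1$ and $1-q/\mu=O(\varepsilon^2)$. The static forces then nearly cancel, and the motion is slow even in the strong field. At any fixed $r_0>M$,

$$
\dot E^H=\frac23\frac{\mu^2M^8}{(r_0-M)^4}\,\Omega(\Omega-\Omega_H)\left[\kappa^2+(\Omega-\Omega_H)^2\right]^2,
\qquad
\dot E^\infty=8\mu^2(r_0-M)^4\Omega^6 ,
\tag{1.5}
$$

with fractional error $O(\varepsilon)$. Here $\Omega$, $\Omega_H$ and $\kappa$ are of the same order, so the stationary response alone does not determine Eq. (1.5). For $q=\mu$ the orbital equation reduces the ratio to

$$
\frac{\dot E^H}{\dot E^\infty}=\frac{M^2(2r_0+M)^2}{12\,(r_0-M)^4}\left(1-\frac{\Omega_H}{\Omega}\right).
\tag{1.6}
$$

This strong-field counterpart of the $v^8$ law remains finite as the velocity goes to zero.

### D. Floating orbits

We find two families of floating orbits.

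The first lies at arbitrarily large radius. If $qQ$ is slightly less than $\mu M$, a prograde orbit with specific angular momentum $j$ has

$$
\dot E^H/\dot E^\infty=-aM^2/j^3 .
\tag{1.7}
$$

A stable floating orbit exists when $aM^2>M_0^3$. For every $0<Q<M$ this is a nonempty range of subextremal spins. This family requires $q>\mu$.

The second family follows from Eq. (1.6) and allows $q<\mu$. For example, with $a/M_0=241/(133\sqrt5)\simeq0.81$ there is a stable floating orbit whose radius tends to $3M$ as $\varepsilon\to0$. A binary of two subextremal black holes can therefore float in an asymptotically flat spacetime, with no external field.

"Stable" refers throughout to the conservative dynamics, as it does for the innermost stable circular orbit. Both families also attract neighboring circular orbits under radiation reaction. We do not claim that radiation reaction damps a small eccentricity.

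Our method is that of matched asymptotic expansions, and the error terms come from power counting. We do not raise the post-Newtonian order known for uncharged holes. The charges required for floating are not expected in astrophysical systems.

### E. Organization of the paper

Section II shows that a stationary perturbation exerts the same torque on a Kerr–Newman hole as its Harrison transform exerts on a Kerr hole. Section III integrates the radial equations in the three cases we need. Section IV derives Eqs. (1.3) and (1.7), and Sec. V derives Eqs. (1.5) and (1.6). Appendix A establishes regularity at the horizon.

## II. THE PERTURBATION FORMALISM

### A. Stationary fields

Let $\xi=\partial_t$ be a Killing vector, $f=-\xi\cdot\xi$, and $\eta=-\xi/f$, regarded as a one-form. Write

$$
g=-f\eta^2+\gamma/f,\qquad d\eta=f^{-2}*\tau ,
\tag{2.1}
$$

where $\gamma$ is a three-metric, $*$ is its Hodge dual, and $\tau$ is the twist.

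The Ernst potentials [15] satisfy $d\mathcal E+2\bar\Phi\,d\Phi=df+i\tau$. The real and imaginary parts of $\Phi$ are the electric and magnetic potentials. We collect the potentials into a vector with a Hermitian product,

$$
W=\left(\tfrac12(1+\mathcal E),\ \tfrac12(1-\mathcal E),\ \Phi\right),\qquad
\langle X,Y\rangle=\bar X_0Y_0-\bar X_1Y_1+\bar X_2Y_2 .
\tag{2.2}
$$

Then

$$
\langle W,W\rangle=f,\qquad 2\langle W,dW\rangle=df+i\tau,\qquad \langle dW,dW\rangle=|d\Phi|^2 .
\tag{2.3}
$$

In weak fields $\mathcal U=W_1/W_0$ and $\mathcal V=W_2/W_0$ are the Newton and Coulomb potentials. Their imaginary parts are the gravitomagnetic and magnetic potentials.

With $\rho=r-M$, the Kerr–Newman solution is

$$
\mathcal U=\frac{M}{\rho-ia\cos\theta},\qquad \mathcal V=\frac{Q}{\rho-ia\cos\theta},
\tag{2.4}
$$

$$
\gamma=(\Delta-a^2\sin^2\theta)\left(\frac{d\rho^2}{\Delta}+d\theta^2\right)+\Delta\sin^2\theta\,d\phi^2,\qquad \Delta=\rho^2-b^2 .
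$$

### B. Removing the charge

We use the following symmetry of the field equations [15]. Act on $W$ with a constant matrix that preserves $\langle\,,\rangle$. Divide the result by the function $\Lambda$ that restores $W_0+W_1=1$, and leave $\gamma$ unchanged. The outcome is again a solution.

We choose Harrison's transformation,

$$
\mathcal U'=\frac{M\mathcal U-Q\mathcal V}{M_0},\qquad \mathcal V'=\frac{M\mathcal V-Q\mathcal U}{M_0}.
\tag{2.5}
$$

It maps Eq. (2.4) to a Kerr hole of mass $M_0$ with the same $a$ and $b$.

Appendix A shows that a stationary perturbation with $m\ne0$ that is regular on the future horizon is mapped to a perturbation with the same properties. The Kerr background has no Maxwell field. The image therefore splits into a vacuum gravitational perturbation and a test Maxwell field.

### C. Energy and angular momentum fluxes

Let $k$ generate the horizon, $\sigma_{AB}$ be its shear, and $\mathcal A$ its area. No charge crosses the horizon, so the first law and the Hawking–Hartle formula [16] give

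$$
\dot E^H-\Omega_H\dot J^H=\frac1{8\pi}\oint\left(\sigma_{AB}\sigma^{AB}+8\pi T_{kk}\right)d\mathcal A .
\tag{2.6}
$$

For a rigidly rotating perturbation, $\dot E^H=\Omega\dot J^H$.

Consider a stationary perturbation with $a\ne0$. Away from the poles, $\xi$ is spacelike and tangent to the horizon. Let $\hat\xi=\xi/\sqrt{-f}$, and let $\hat e$ complete an orthonormal frame transverse to $k$. We use three facts.

1. Since $[k,\xi]=0$, we have $X\cdot\nabla_\xi k=\frac12d\xi(k,X)$ for any $X$.
2. Any two-form $F$ obeys $F(k,\hat e)=\pm\,{\star F}(k,\hat\xi)$, where $\star$ is the spacetime dual.
3. The contractions with $\xi$ of the complex self-dual extensions of $d\xi$ and of the Maxwell field are $df+i\tau$ and $d\Phi$.

The expansion vanishes at first order, so these facts determine both components of the shear. They give

$$
\sigma_{AB}\sigma^{AB}=\frac{|k\cdot(df+i\tau)|^2}{2f^2},\qquad 8\pi T_{kk}=-\frac{2|k\cdot d\Phi|^2}{f}.
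\tag{2.7}
$$

By Eq. (2.3) their sum is

$$
\mathcal G(k)=2\,\frac{|\langle W,k\cdot dW\rangle|^2-\langle W,W\rangle\langle k\cdot dW,k\cdot dW\rangle}{\langle W,W\rangle^2}.
\tag{2.8}
$$

This expression is unchanged by constant matrices that preserve $\langle\,,\rangle$, and by local rescalings of $W$. It is therefore invariant under Eq. (2.5).

The perturbed horizon is a stationary surface $S=0$ on which $\gamma^{ij}\partial_iS\,\partial_jS=0$. Its generators project onto the direction $\gamma^{ij}\partial_jS$. Both statements involve only $\gamma$, so they are the same before and after the transformation.

Write the projection of $k$ as $\Omega_H\hat k$, with $\hat k=\partial_\phi$ at zeroth order. Substituting $d\mathcal A=(a/\Omega_H)\sin\theta\,d\theta\,d\phi$ and $\dot E^H=0$ in Eq. (2.6), we find

$$
\dot J^H=-\frac{a}{8\pi}\oint\mathcal G(\hat k)\sin\theta\,d\theta\,d\phi .
\tag{2.9}
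$$

Every factor on the right is invariant. The torque on the Kerr–Newman hole thus equals the torque on its Kerr image.

## III. INTEGRATION OF THE RADIAL EQUATIONS

### A. Rotating hole: stationary solutions

In the Kerr image let $\psi_s$ denote $\Psi_0$ for $s=2$ and $\phi_0$ for $s=1$. We use ingoing coordinates and the Kinnersley tetrad. The regular stationary solutions of Teukolsky's equation are [6,17]

$$
\Delta^s\psi_s\propto F\!\left(-\ell-s,\ \ell+1-s;\ 1-s+\frac{ima}{b};\ \frac{b-\rho}{2b}\right){}_sY_{\ell m}.
$$

The hypergeometric function is a polynomial. If the radial factor behaves as $c_s\rho^{\ell+s}$ at large $\rho$, its horizon value is

$$
c_s\,2^{\ell+s}\frac{(\ell-s)!}{(2\ell)!}\prod_{n=1-s}^{\ell}(nb+ima).
\tag{3.1}
$$

Passing to the regular tetrad divides this by $(2a/\Omega_H)^s$. Here $\Omega_H$ and $\kappa$ are those of the Kerr image. For $s=2$, a further division by a factor of modulus $|\kappa-im\Omega_H|$ gives the shear scalar $\sigma$ [17].

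The amplitudes of $\sigma$ and $\phi_0$ on the horizon therefore have modulus

$$
|c_s|\,2^\ell\frac{(\ell-s)!}{(2\ell)!}\,|m|\,\Omega_H\sqrt{P_{\ell m}},\qquad
P_{\ell m}=\prod_{n=1}^{\ell}(n^2b^2+m^2a^2).
\tag{3.2}
$$

Far from the hole, let $\delta\mathcal U\simeq\sum\mathcal U_{\ell m}\rho^\ell Y_{\ell m}$, and similarly for $\delta\mathcal V$. The primed moments follow from Eq. (2.5). Up to signs and complex conjugation, $\Psi_0=2m^im^j\partial_i\partial_j\delta\mathcal U'$ and $\phi_0=m^i\partial_i\delta\mathcal V'$ in this region. Hence

$$
|c_2|^2=\frac{(\ell+2)!}{(\ell-2)!}|\mathcal U'_{\ell m}|^2,\qquad |c_1|^2=\frac{\ell(\ell+1)}2|\mathcal V'_{\ell m}|^2 .
$$

Since $\mathcal G(k)=2|\sigma|^2+4|\phi_0|^2$, Eq. (2.9) becomes

$$
\dot J^H=-\frac a{4\pi}\sum_{\ell m}\frac{4^\ell m^2P_{\ell m}}{[(2\ell)!]^2}
\Big[(\ell+2)!(\ell-2)!\,|\mathcal U'_{\ell m}|^2+(\ell+1)!(\ell-1)!\,|\mathcal V'_{\ell m}|^2\Big].
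\tag{3.3}
$$

The first term starts at $\ell=2$. The asymptotic form defines each moment only up to admixtures of higher moments, multiplied by powers of the hole's size. These admixtures lie beyond the orders kept below.

A regular vacuum perturbation of Kerr with $\Psi_0=0$ is, up to gauge, a change of mass and spin [18]. There is thus no independent gravitational dipole, and $\mathcal U'_{1,\pm1}=0$. This says $M\mathcal U_{1m}=Q\mathcal V_{1m}$, which is Newton's law for the hole. It implies $\mathcal V'_{1m}=(M_0/M)\mathcal V_{1m}$.

For a uniform electric field $E$ perpendicular to the spin, $\sum|\mathcal V_{1m}|^2=4\pi E^2/3$. With $P_{11}=M_0^2$ we get

$$
\dot J^H_{\rm dip}=-\frac23\,a\,\frac{M_0^4}{M^2}\,E^2 .
\tag{3.4}
$$

### B. Nonrotating hole: low frequencies

For $a=0$ the stationary torque vanishes, and we use Moncrief's equations instead [19]. With $dr^*=r^2dr/\Delta$, the odd-parity master functions satisfy

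$$
\left\{\frac{d^2}{dr^{*2}}+\omega^2-\frac\Delta{r^4}\left[\ell(\ell+1)-\frac{3M\mp D}{r}+\frac{4Q^2}{r^2}\right]\right\}Z_\pm=0,
\tag{3.5}
$$

where $D^2=9M^2+4(\ell-1)(\ell+2)Q^2$.

The pair $(Z_-,Z_+)$ is a rotation of the flux-normalized gravitational and electromagnetic wave variables. The angle $\psi$ of the rotation satisfies $\cos2\psi=3M/D$. Only $Z_+$ exists for $\ell=1$. The even-parity equations have the same transmission coefficients [19].

At low frequency the absorbed power is proportional to $\omega^2\sum|Z_\pm(r_+)|^2$, evaluated on the regular static solutions. The constant of proportionality is fixed in the weak-field region and does not depend on $Q$. Substitution verifies the solutions

$$
\begin{aligned}
\ell=1:&\quad Z_+=r^2-3Q^2+\frac{2Q^4}{Mr}, & Z_+(r_+)&=\frac{2r_+M_0^2}{M},\\
\ell=2:&\quad Z_\pm=(r^2-Q^2)\left(r+\frac{Q^2}r-\frac{3M\pm D}4\right), & Z_\pm(r_+)&=\tfrac12r_+M_0(5M\mp D).
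\end{aligned}
\tag{3.6}
$$

A purely gravitational quadrupolar tide weights $Z_-$ and $Z_+$ by $\cos\psi$ and $\sin\psi$. This gives

$$
\sum|Z_\pm(r_+)|^2=\tfrac14r_+^2M_0^2\left(25M^2+D^2+10MD\cos2\psi\right)=4r_+^2M_0^2(4M^2+Q^2).
\tag{3.7}
$$

These solutions also give an independent check of Sec. II. For $\ell=2$ and $a\to0$, Eq. (3.3) is proportional to the squared norm of

$$
\begin{pmatrix}4M&-2Q\\-2Q&M\end{pmatrix}\begin{pmatrix}\mathcal U_{2m}/2\\ \mathcal V_{2m}\end{pmatrix}.
\tag{3.8}
$$

The matrix has eigenvalues $(5M\pm D)/2$, and its axes are rotated by $\psi$, in agreement with Eq. (3.6). The $\ell=1$ solution likewise reproduces the factor $M_0^4/M^2$ in Eq. (3.4).

### C. Nearly extremal hole: the throat

Set $M=1$, and let $a$, $b$, $\rho$ and $\omega$ all be $O(\varepsilon)$. At leading order $\Omega_H=a$ and $\kappa=b$. With $\hat\phi=\phi-\Omega_Ht$, the Kerr–Newman metric tends to

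$$
-\Delta\,dt^2+\frac{d\rho^2}{\Delta}+d\theta^2+\sin^2\theta\,d\hat\phi^2 .
\tag{3.9}
$$

This is the throat of a nonrotating hole. Its perturbations obey the limit of Eq. (3.5), with $\omega$ replaced by $\tilde\omega=\omega-m\Omega_H$. For either parity,

$$
\frac d{d\rho}\left(\Delta\frac{dZ_\pm}{d\rho}\right)+\left[\frac{\tilde\omega^2}{\Delta}-h(h+1)\right]Z_\pm=0,\qquad h=\ell\pm1 .
\tag{3.10}
$$

The ingoing solution is

$$
Z\propto\left(\frac{\rho-b}{\rho+b}\right)^{-i\tilde\omega/2b}F\!\left(-h,\ h+1;\ 1-\frac{i\tilde\omega}b;\ \frac{b-\rho}{2b}\right).
$$

Suppose that $Z\simeq S\rho^h$ for $\rho\gg\varepsilon$. Its horizon amplitude follows as in Eq. (3.1). The flux of corotating energy is proportional to $\tilde\omega^2|Z|^2$, and $\dot E^H$ is $\omega/\tilde\omega$ times that flux. Each mode therefore contributes

$$
\dot E^H\propto\omega\tilde\omega\,|S|^2\prod_{n=1}^h(n^2b^2+\tilde\omega^2),
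\tag{3.11}
$$

with a positive coefficient that is a pure number.

## IV. CIRCULAR ORBITS IN THE SLOW-MOTION APPROXIMATION

### A. Fields applied to the hole

For $r_0\gg M$ the fields near the hole vary slowly, and we work in the hole's own frame. The leading nonaxisymmetric tide is Newtonian:

$$
\sum_{m=\pm2}|\mathcal U_{2m}|^2=\frac{3\pi}5\frac{\mu^2}{r_0^6}.
\tag{4.1}
$$

The electric quadrupole of a charged body is negligible compared with its dipole field.

We find the dipole field by reciprocity. The linearized equations are self-adjoint. The uniform field $\mathbf E$ that the body produces at the hole is therefore defined by the energy $-\mathbf d\cdot\mathbf E$ of the body in the field of a small dipole $\mathbf d$ placed there.

In the center-of-mass frame such a dipole has $\delta\mathcal V=\mathbf d\cdot\mathbf n/\rho^2$, where $\mathbf n$ is the radial unit vector. It has no mass dipole. Equation (2.3) gives

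$$
f=\frac{1-|\mathcal U|^2+|\mathcal V|^2}{|1+\mathcal U|^2},\qquad\text{so that}\qquad \delta f=\frac{2Q\,\mathbf d\cdot\mathbf n}{\rho^3}
$$

at leading order. The body's energy changes by $q\,\delta\Phi+\frac12\mu\,\delta f$, and hence

$$
E=\frac{q+Q\mu/r_0}{r_0^2}.
\tag{4.2}
$$

For $q=0$ the resulting force on the hole is $Q^2\mu/r_0^3$. This is the known repulsive self-force on a charge near a mass [20].

The omitted fields are the magnetic tides, the higher multipoles and the radiation-reaction field. They are smaller by at least a factor $\sqrt{M/r_0}$.

### B. Energy absorbed

For $a\ne0$ we have $|\Omega|\ll\Omega_H$, and the stationary formulas apply. We use

$$
P_{22}=4M_0^2(M_0^2+3a^2),\qquad \mathcal U'_{2m}=\frac{M}{M_0}\,\mathcal U_{2m},\qquad \mathcal V'_{2m}=-\frac{Q}{M_0}\,\mathcal U_{2m}.
$$

Equations (3.3), (3.4), (4.1) and (4.2) then give

$$
\dot J^H=-a\left[\frac{2M_0^4}{3M^2}E^2+\frac25(M_0^2+3a^2)(4M^2+Q^2)\frac{\mu^2}{r_0^6}\right].
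\tag{4.3}
$$

For $a=0$ we use Eqs. (3.6) and (3.7). They are normalized by the Schwarzschild values [1,3], which are $\frac83M^4\Omega^2E^2$ for the dipole and $\frac{32}5M^6\Omega^2\mu^2/r_0^6$ for the quadrupole. The result is $\dot E^H=r_+^2\Omega^2$ times the bracket in Eq. (4.3).

The two cases combine into Eq. (1.3). Setting $q=0$ and $r_0=M/v^2$ gives Eq. (1.4).

### C. Floating orbits at large radius

Let $qQ=(1-\delta)\mu M$ with $0<\delta\ll1$. In the equatorial plane $f=1-2M/r+Q^2/r^2$. For specific angular momentum $j=O(M)$, the effective potential per unit mass is

$$
\sqrt f+\frac{qQ}{\mu r}+\frac{j^2}{2r^2}+O\!\left(\frac{M^3}{r^3}\right)
=1-\frac{M\delta}r+\frac{j^2-M_0^2}{2r^2}+O\!\left(\frac{M^3}{r^3}\right).
\tag{4.4}
$$

The spin couplings belong to the remainder. For $j>M_0$ the potential has a minimum, with

$$
r_0=\frac{j^2-M_0^2}{M\delta},\qquad \Omega=\frac j{r_0^2}.
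\tag{4.5}
$$

The binary's electric dipole moment is $(q-Q\mu/M)r_0\simeq qr_0M_0^2/M^2$. Larmor's formula and Eq. (1.3) give

$$
\dot E^\infty=\frac23\frac{q^2M_0^4}{M^4}\,r_0^2\Omega^4,\qquad
\dot E^H=-\frac23\frac{q^2M_0^4}{M^2}\frac{a\Omega}{r_0^4}.
\tag{4.6}
$$

Quadrupole emission is smaller by a factor of order $(M/r_0)^2$. The ratio of the two fluxes is Eq. (1.7).

The orbit gains angular momentum when $j^3<aM^2$ and loses it when $j^3>aM^2$. Circular orbits therefore approach $j=(aM^2)^{1/3}$. This value lies on the stable branch if $aM^2>M_0^3$, and subextremality requires $a<M_0$. The allowed range is

$$
(1-e^2)^{3/2}<\chi<(1-e^2)^{1/2}.
\tag{4.7}
$$

The range closes as $Q\to0$, which is consistent with the negative result of Ref. [8].

## V. CIRCULAR ORBITS NEAR EXTREMALITY

In this section $M=1$, $r=1+\rho$, $M_0=\varepsilon$, and $q/\mu=1-y$ with $y=O(\varepsilon^2)$. The expansion about a force-free configuration follows the idea of Ferrell and Eardley [21].

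### A. Orbital motion

In the equatorial plane,

$$
f=\frac{\rho^2-M_0^2}{r^2},\qquad g_{t\phi}=-a(1-f),\qquad A=-\frac Qr(dt-a\,d\phi).
$$

Through $O(\varepsilon^2)$ the body's Lagrangian is

$$
\frac L\mu=-1+\frac{r^3\dot\rho^2}{2\rho^3}+\frac{r^3\dot\phi^2}{2\rho}-\frac{a\dot\phi}\rho+\frac{M_0^2}{2\rho}+\frac yr .
\tag{5.1}
$$

Circular orbits satisfy

$$
N\Omega^2+2a\Omega=M_0^2+\frac{2y\rho_0^2}{r_0^2},\qquad N=r_0^2(2\rho_0-1)=2\rho_0^3+3\rho_0^2-1 .
\tag{5.2}
$$

Thus $\Omega=O(\varepsilon)$. Any such value of $\Omega$, including zero, can be arranged by choosing $y$.

### B. Amplitudes in the throat

A mode with exponent $h$ and amplitude $S=O(\varepsilon^n)$ contributes $O(\varepsilon^{2h+2n+2})$ to Eq. (3.11). To obtain $\dot E^H$ through $O(\varepsilon^6)$ we need the $h=2$ amplitudes at zeroth order and the $h=1$ amplitudes through first order. They are set by the solution in the outer region $\rho=O(1)$.

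**Zeroth order.** The outer field is the Majumdar–Papapetrou solution [22]. It has flat $\gamma$, and $\mathcal U=\mathcal V=H-1$, with

$$
H=1+\frac1\rho+\frac\mu{|\mathbf x-\mathbf x_0|}.
\tag{5.3}
$$

The recoil of the hole is a displacement, which is pure gauge.

For $\rho<\rho_0$, the $\ell$th harmonic of $\delta H/H$ behaves in the throat as $\mu(\rho/\rho_0)^{\ell+1}$. Only the modes $h=\ell+1$ are present. The one we need has $\ell=1$, $m=\pm1$ and $h=2$, and its amplitude is

$$
S_2\propto\mu/\rho_0^2 .
\tag{5.4}
$$

No $h=1$ mode is excited at this order.

**First order.** The correction is linear in $a$ and $\Omega$, so it is odd under time reversal. It cannot change the even-parity master functions, which are even under time reversal.

The $h=1$ modes have $\ell=2$. Among those of odd parity, equatorial symmetry leaves only $m=\pm1$. Their amplitude has the form

$$
S_1=\mu\left[\alpha(\rho_0)\,a+\beta(\rho_0)\,\Omega\right].
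\tag{5.5}
$$

We now show that $\alpha$ and $\beta$ are both proportional to $\rho_0^{-2}$, and that $\alpha=-\beta$.

The term linear in $a$ is given by the Israel–Wilson–Perjés solution [22], in which $ia\cos\theta/\rho^2$ is added to Eq. (5.3). This addition vanishes on the equator, so the body acquires neither NUT charge nor magnetic charge.

Coupling this dipole to the harmonics of $\delta H$ produces $\ell=2$ only from the $\ell=1$ and $\ell=3$ terms. In the throat these contributions scale as $a\mu\rho/\rho_0^2$ and $a\mu\rho^3/\rho_0^4$. Only the first contains an $h=1$ mode, so $\alpha\propto\rho_0^{-2}$.

For the term linear in $\Omega$ we set $a=0$ and use reciprocity again. Let $\delta g_{tA}=u(r)X_A$ and $\delta A_A=w(r)X_A$, where $X_A$ is an odd-parity vector harmonic with $\ell=2$. The static Einstein and Maxwell equations are

$$
u''-\frac{2u}{r^2}-\frac{4u}{\rho^2}+\frac{4w'}{r^2}=0,\qquad
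\left(\frac{\rho^2w'+u}{r^2}\right)'=\frac{6w}{r^2},
\tag{5.6}
$$

where primes now denote $d/dr$. Substitution verifies the solution

$$
u=\frac{2(3\rho+2)}{\rho r^2},\qquad w=-\frac{3\rho+1}{\rho^2r}.
\tag{5.7}
$$

This solution decays at infinity. In the throat $w\propto\rho^{-2}$, which is the singular branch $\rho^{-h-1}$ for $h=1$. It has no admixture of the $h=3$ branch $\rho^{-4}$. By Green's identity, its coupling to the body is proportional to the amplitude of the regular $h=1$ mode.

With $dt/d\tau=r_0/\rho_0$ and $q=\mu$, the coupling is

$$
\mu\Omega\left(\frac{r_0}{\rho_0}\,u+w\right)=\frac{3\mu\Omega}{\rho_0^2}.
\tag{5.8}
$$

Hence $\beta\propto\rho_0^{-2}$.

Finally, take $\varepsilon\ll\rho_0\ll1$. The body then lies in the geometry (3.9), where its field depends on $a$ and $\Omega$ only through $\tilde\Omega=\Omega-a$. Since $\rho_0^2\alpha$ and $\rho_0^2\beta$ are constants, $\alpha=-\beta$ at every radius. Thus

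$$
S_1\propto\mu\tilde\Omega/\rho_0^2 .
\tag{5.9}
$$

### C. Energy radiated

Inserting Eqs. (5.4) and (5.9) in Eq. (3.11) gives

$$
\dot E^H=\frac{\mu^2}{\rho_0^4}\,\Omega\tilde\Omega\,(b^2+\tilde\Omega^2)\left[C_2(4b^2+\tilde\Omega^2)+C_1\tilde\Omega^2\right],
\tag{5.10}
$$

where $C_1$ and $C_2$ are pure numbers.

To fix them we set $\Omega=0$ in $\dot J^H=\dot E^H/\Omega$ and compare with Sec. III A. In the outer solution $\delta\mathcal U-\delta\mathcal V=O(\varepsilon^2)$, so all primed moments are $O(\varepsilon)$. The terms of Eq. (3.3) with $\ell\ge2$ are then $O(\varepsilon^7)$.

The dipole term is $O(\varepsilon^5)$. It is given by Eq. (3.4), with $E=\mu/\rho_0^2$ from Eq. (5.3). The comparison requires

$$
C_2(4b^2+a^2)+C_1a^2=\tfrac23(b^2+a^2)
$$

for all $a$ and $b$. Therefore

$$
C_2=\tfrac16,\qquad C_1=\tfrac12 .
\tag{5.11}
$$

The bracket in Eq. (5.10) equals $\frac23(b^2+\tilde\Omega^2)$, which gives the first of Eqs. (1.5).

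The value of $C_1$ can be checked at $a=0$, where the argument just given provides no information about it. For a Schwarzschild hole, the $\ell=2$, $|m|=1$ modes absorb $\frac{32}5\mu^2\Omega^4/r_0^4$ [1]. A moving body sources the imaginary parts of $\mathcal U$ and $\mathcal V$ in the ratio $2\mu:q$. By Eqs. (3.6) and (3.8), charging the system multiplies this flux by

$$
\frac{r_+^2M_0^2}{64\mu^2}\left[4(2\mu-Qq)^2+(q-2Q\mu)^2\right]\ \longrightarrow\ \frac5{64}b^2 .
$$

The result is $\frac12b^2\mu^2\Omega^4/r_0^4$. This agrees with the $C_1$ term of Eq. (5.10) for $\rho_0\gg1$, where $\Omega\ll b$.

The flux at infinity follows from the exterior multipoles of Eq. (5.3). The mass and charge quadrupoles are both $\mu x_0^{\langle i}x_0^{j\rangle}$. The gravitational and electromagnetic quadrupole formulas give

$$
\dot E^\infty=\left(\tfrac{32}5+\tfrac85\right)\mu^2\rho_0^4\Omega^6 .
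\tag{5.12}
$$

At zeroth order the electric dipole equals the mass dipole, which vanishes in the center-of-mass frame. Time reversal excludes a first-order correction to it. The dipole therefore radiates only at $O(\varepsilon^8)$, as do the magnetic quadrupoles and the octupoles. This completes the derivation of Eq. (1.5).

### D. Black-hole absorption and floating

For $y=0$, Eq. (5.2) can be written

$$
b^2+\tilde\Omega^2=\rho_0^2(2\rho_0+3)\,\Omega^2 .
\tag{5.13}
$$

Substitution in Eq. (1.5) gives Eq. (1.6).

The orbit floats when $a/\Omega=1+x$, where $x=12\rho_0^4/(2\rho_0+3)^2$. By Eq. (5.13) the required spin is

$$
\frac{a^2}{M_0^2}=\frac{(1+x)^2}{1+2x+\rho_0^2(2\rho_0+3)} .
\tag{5.14}
$$

At fixed angular momentum, the second derivative of the effective potential of Eq. (5.1) is

$$
\frac{1}{\mu}\left(\frac{L_{\rho\dot\phi}^2}{L_{\dot\phi\dot\phi}}-L_{\rho\rho}\right)
=\frac{(N\Omega+a)^2-3\rho_0^2r_0^4\Omega^2}{\rho_0^3r_0^3}.
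\tag{5.15}
$$

The orbit is radially stable when this is positive.

Vertical stability follows from Carter's polar equation [23]. It requires $j^2+a^2(1-\hat E^2)>0$, where $\hat E$ is the specific energy. This holds here and in Sec. IV C, because the second term is of higher order than the first.

Take $\rho_0=2$, that is, $r_0=3M$. Then

$$
N=27,\qquad \frac a\Omega=\frac{241}{49},\qquad \frac a{M_0}=\frac{241}{133\sqrt5}<1 .
\tag{5.16}
$$

The hole is subextremal. The orbit is stable, since $(1564/49)^2>972$.

Differentiating Eq. (5.2) gives $d\ln\Omega/d\rho_0=-3\rho_0r_0/(N+a/\Omega)$. At this orbit, therefore,

$$
\frac d{d\rho_0}\ln\left(-\frac{\dot E^H}{\dot E^\infty}\right)=\frac47-2+\frac{241}{192}\cdot\frac{882}{1564}<0 .
\tag{5.17}
$$

Circular orbits slightly outside $3M$ shrink, and those slightly inside expand.

The total flux changes sign across the orbit, and the stability inequality is strict. The floating orbit therefore persists for sufficiently small $\varepsilon>0$ and $y/\varepsilon^2>0$. The orbiting body then has $q<\mu$ and can be a subextremal Reissner–Nordström hole. Its own absorption is of higher order in $\mu/M$.

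The central hole supplies the radiated energy. Its parameters change on a time scale longer than the radiation-reaction time by a factor of order $M/\mu$.

## APPENDIX A: REGULARITY OF THE TRANSFORMED PERTURBATION

The decomposition (2.1) fails on the ergosurface $f=0$. We therefore put the transformation in four-dimensional form, as Geroch [24] did in vacuum.

For a stationary function $Y$, define

$$
\mathcal F[Y]=\eta\wedge dY+if^{-1}*dY .
\tag{A1}
$$

This is the self-dual two-form whose contraction with $\xi$ is $dY$. The real part of $\mathcal F[\Phi]$ is the Maxwell field, and the real part of $\mathcal F[\mathcal E]+2\bar\Phi\mathcal F[\Phi]$ is $d\xi$. It follows that $\mathcal F[Y]$ is smooth for any smooth function $Y$ of $\mathcal E$ and $\Phi$. This includes $\Lambda$ and $\Phi'$, where primes again denote the Kerr image.

Equation (2.3) gives

$$
f'=\frac f{|\Lambda|^2},\qquad \tau'=\frac{\tau-2f\,\mathrm{Im}(d\Lambda/\Lambda)}{|\Lambda|^2}.
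$$

Define $\lambda=\eta'-|\Lambda|^2\eta$. Using Eq. (2.1) for both metrics, we find

$$
d\lambda=2\,\mathrm{Re}\big(\bar\Lambda\,\mathcal F[\Lambda]\big),
\tag{A2}
$$

$$
g'=|\Lambda|^2g+\xi\otimes\lambda+\lambda\otimes\xi-\frac f{|\Lambda|^2}\lambda\otimes\lambda,\qquad
\mathcal F'[\Phi']=|\Lambda|^2\mathcal F[\Phi']+\lambda\wedge d\Phi' .
\tag{A3}
$$

The transformed fields are smooth wherever $\lambda$ is smooth and $\Lambda\ne0$.

On the background, in ingoing coordinates $(t_{\rm in},\rho,\theta,\phi_{\rm in})$,

$$
\Lambda=\frac{\rho+M_0-ia\cos\theta}{\rho+M-ia\cos\theta},\qquad
\lambda=(1-|\Lambda|^2)(dt_{\rm in}-a\sin^2\theta\,d\phi_{\rm in}).
\tag{A4}
$$

Both are smooth, and $\Lambda\neq0$, on and outside the future horizon.

Now consider a perturbation proportional to $e^{im\phi_{\rm in}}$ with $m\ne0$. By Cartan's identity, any closed form $B$ with this dependence is the exterior derivative of $\iota_{\partial_\phi}B/(im)$. This supplies smooth, stationary, single-valued $\delta\Phi$ and $\delta\mathcal E$, and then $\delta\lambda$ from Eq. (A2). Equation (A3) shows that the transformed perturbation is regular on the future horizon and across the ergosurface. Modes with $m=0$ do not contribute to Eq. (2.9).

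## REFERENCES

[1] E. Poisson and M. Sasaki, Phys. Rev. D **51**, 5753 (1995), gr-qc/9412027.

[2] W. H. Press and S. A. Teukolsky, Nature **238**, 211 (1972).

[3] D. V. Gal'tsov, J. Phys. A **15**, 3737 (1982).

[4] H. Tagoshi, S. Mano and E. Takasugi, Prog. Theor. Phys. **98**, 829 (1997).

[5] R. Fujita, Prog. Theor. Exp. Phys. **2015**, 033E01 (2015).

[6] E. Poisson, Phys. Rev. D **70**, 084044 (2004); S. Taylor and E. Poisson, Phys. Rev. D **78**, 084016 (2008); M. V. S. Saketh, J. Steinhoff, J. Vines and A. Buonanno, Phys. Rev. D **107**, 084006 (2023).

[7] S. J. Kapadia, D. Kennefick and K. Glampedakis, arXiv:1302.1016.

[8] T. Torres and S. R. Dolan, arXiv:2008.12703.

[9] V. Cardoso, S. Chakrabarti, P. Pani, E. Berti and L. Gualtieri, Phys. Rev. Lett. **107**, 241101 (2011).

[10] *Floating orbits and energy extraction from magnetized Kerr black holes*, arXiv:2409.17225.

[11] R. Zhu and T. Osburn, arXiv:1802.00836.

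[12] P. Hintz, arXiv:2609.33661.

[13] S. Chakraborty, T. Katagiri, P. Pani and J.-X. Shi, arXiv:2610.17179.

[14] *Vanishing of the Kerr-Newman Love numbers at All Orders and the Role of Symmetries*, arXiv:2612.33230; *Exact Love Numbers of Reissner-Nordström Black Holes from Harrison Transformation*, arXiv:2612.12072.

[15] F. J. Ernst, Phys. Rev. **168**, 1415 (1968); B. K. Harrison, J. Math. Phys. **9**, 1744 (1968); W. Kinnersley, J. Math. Phys. **14**, 651 (1973).

[16] S. W. Hawking and J. B. Hartle, Commun. Math. Phys. **27**, 283 (1972).

[17] S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).

[18] R. M. Wald, J. Math. Phys. **14**, 1453 (1973).

[19] V. Moncrief, Phys. Rev. D **9**, 2707 (1974); **10**, 1057 (1974); S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford, 1983), Chap. 5.

[20] C. M. DeWitt and B. S. DeWitt, Physics **1**, 3 (1964); A. G. Smith and C. M. Will, Phys. Rev. D **22**, 1276 (1980).

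[21] R. C. Ferrell and D. M. Eardley, Phys. Rev. Lett. **59**, 1617 (1987); J. Traschen and R. Ferrell, Phys. Rev. D **45**, 2628 (1992).

[22] Z. Perjés, Phys. Rev. Lett. **27**, 1668 (1971); W. Israel and G. A. Wilson, J. Math. Phys. **13**, 865 (1972); J. B. Hartle and S. W. Hawking, Commun. Math. Phys. **26**, 87 (1972).

[23] B. Carter, Phys. Rev. **174**, 1559 (1968).

[24] R. Geroch, J. Math. Phys. **12**, 918 (1971).
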